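\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[The modular-type formula and its converse]{The modular-type formula for $(x;q)_\infty$ and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q=e^{2\pi i\tau}$, $x=e^{2\pi i\nu}$, $q^*=e^{-2\pi i/\tau}$ and $x^*=e^{2\pi i\nu/\tau}$. C.~Zhang gave a closed formula for $(x;q)_\infty/(x^*q^*;q^*)_\infty$, a quotient which continues meromorphically to the cut $\tau$-plane. We determine all meromorphic functions $F$, $G$ for which $F(x,q)/G(x^*,q^*)$ has this property, and we extend the closed formula to all of them. Fractional powers of the variables are allowed, and no difference equation or growth condition is assumed. Up to exactly modular factors and factors which extend across $|q|=1$, the solutions are the finite products of factors $(\zeta q^\alpha x;q)_\infty^{\pm1}$, with $\zeta$ a root of unity and $\alpha$ rational. We also solve the problem when the continuation is assumed through a single boundary point, under a sharp condition on that point which is empty in the absence of fractional powers.
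\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $e(z)=e^{2\pi iz}$. Let $\cH$ be the upper half-plane, $\DD$ the unit disc and $\CC'=\CC\setminus(-\infty,0]$. For $(\nu,\tau)\in\CC\times\cH$ put
$$
x=e(\nu),\quad q=e(\tau),\quad \nu^*=\nu/\tau,\quad \tau^*=-1/\tau,\quad x^*=e(\nu^*),\quad q^*=e(\tau^*).
$$
Euler's product $(x;q)_\infty=\prod_{n\ge0}(1-xq^n)$ is not modular. Completing an asymptotic formula of Ramanujan, Zhang \cite{Z1,Z2} proved that
\begin{equation}\label{eq:Z}
(x;q)_\infty=\Psi_0(\nu,\tau)\,(x^*q^*;q^*)_\infty,
\end{equation}
where
\begin{align}\label{eq:Psi0}
\Psi_0(\nu,\tau)={}&\frac{\sqrt{2\pi\nu^*(1-x)}}{q^{1/24}\,\Gamma(\nu^*+1)}\,
\exp\Bigl(\nu^*\log\nu^*-\nu^*+\frac{{\rm Li}_2(x)}{\log q}\Bigr)\\
&\times\exp\int_0^{\infty e^{-i\epsilon}}\frac{\sin\nu^*t}{e^{it/\tau}-1}\Bigl(\cot\frac t2-\frac2t\Bigr)\frac{dt}t.\notag
\end{align}
Here $x,q\in(0,1)$ and $\epsilon>0$ is small; other values are reached by analytic continuation.

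The factor $\Psi_0$ is much more regular than the two products. Each product has the real $\tau$-axis as a natural boundary, whereas \emph{$\Psi_0$ is meromorphic on $\CC\times\CC'$}. Indeed, it is a form of the double sine function, or of Faddeev's quantum dilogarithm; see \cite{Sh,Fa} and \cite[\S1]{GW}.

The purpose of this paper is to extend Zhang's theorem to its largest possible range. We find every identity $F(x,q)=\Psi(\nu,\tau)\,G(x^*,q^*)$ in which $\Psi$ has this regularity, and we express $\Psi$ through \eqref{eq:Psi0}. The general result is Theorem \ref{thm:main}. In the simplest case it says that a function $F$, meromorphic on $\CC\times\DD$ with $F(0,q)=1$, satisfies such an identity if and only if
\begin{equation}\label{eq:simple}
F(x,q)=H(x,q)\prod_{k\ge1}(x^k;q)_\infty^{\kappa_k},
\end{equation}
where the integers $\kappa_k$ are almost all zero and $H$ is meromorphic on $\CC\times\CC^*$. If $F$ is holomorphic with integer Taylor coefficients, then the continuation of $\Psi$ through \emph{one point} of $\CC\times(0,\infty)$ already forces \eqref{eq:simple}, with $H$ rational.

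\subsection{Earlier work}
Formula \eqref{eq:Z} has been developed in several directions. Its relation to Borel summation is studied in \cite{GK,FR,AM}, and earlier in \cite{MS}. Its extension to a cocycle on the modular group is treated in \cite{GW,Ko}, and an expression of $(x;q)_\infty$ as a product of Gamma functions is given in \cite{AR}. These works start from a given function and establish its transformation law.

In the opposite direction, $\Psi_0$ is known to be determined, up to a factor depending on $\tau$, by its two difference equations \cite{Fa}. Zhang \cite{Z3} determined which one-variable specializations of $(x;q)_\infty$ behave like theta functions. We do not know of an earlier classification based on the continuation property alone. The question is modelled on Hamburger's characterization of the zeta function by its functional equation.

\subsection{Plan of the paper}
Section \ref{sec:main} describes four families of modular-type formulas and states the main theorem, according to which they generate all others. Section \ref{sec:appl} applies it to functions normalized at $x=0$, to series with integer coefficients, and to the case $F=G$. The main theorem is proved in Section \ref{sec:proof}.

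\subsection{The role of $q$-difference equations}
The continuation of $\Psi$ forces $F$ to satisfy a first order $q$-difference equation. The coefficient of this equation is only known to be meromorphic, and it may vanish on infinitely many transcendental curves. The main step shows that the curves which cannot be removed are rational lines in the coordinates $(\nu,\tau)$. It uses Bol's identity at the fixed points of hyperbolic matrices.

The zero-free part of the coefficient is controlled by its norms at roots of unity. These are the curvatures of the arithmetic theory of $q$-difference equations \cite{DV}. Our results concern scalar functions only; we do not treat the matrix-valued cocycles of \cite{GW}.

\section{Modular-type pairs}\label{sec:main}

Fix an integer $N\ge1$. Let $\cM_N$ be the multiplicative group of non-zero meromorphic functions $F$ on $\CC\times\cH$ such that
$$
F(\nu+1,\tau)=F(\nu,\tau+N)=F(\nu,\tau).
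$$
These are the meromorphic functions of $x$ and $q^{1/N}$, with no condition at $x=0$, $x=\infty$ or $q=0$. We put $G^*(\nu,\tau)=G(\nu^*,\tau^*)$. The letter $\mu$ always denotes a non-zero meromorphic function of $\tau\in\cH$ alone.

A meromorphic function on $\CC\times\cH$ \emph{continues across} $\tau_0\in\RR$ if it extends meromorphically to a neighbourhood of one point $(\nu_0,\tau_0)$. By Lemma \ref{lem:Levi}, it then extends to $\CC\times U$ for a disc $U$ centred at $\tau_0$.

A pair $(F,G)\in\cM_N^2$ is \emph{of modular type at} $\tau_0>0$ if, for some $\mu$, the function
$$
\Psi=\mu(\tau)\,F/G^*
$$
continues across $\tau_0$. It is \emph{of modular type on $\CC'$} if some such $\Psi$ extends meromorphically to $\CC\times\CC'$. In each case the pairs form a group under componentwise multiplication.

Let $\Gamma_N$ be the group generated by $\bigl(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\bigr)$ and $\bigl(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\bigr)$. Its limit set $\Lambda_N$ is the closure of the set of fixed points of its hyperbolic elements. It equals $\RR\cup\{\infty\}$ for $N\le2$, and it is a Cantor set containing $N\ZZ\cup\{\infty\}$ for $N\ge3$. We refer to \cite{Be} for the standard facts on limit sets.

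\subsection{Four families of pairs}\label{ss:families}

\emph{Euler pairs.} An \emph{exponent function} is a finitely supported map $\kappa:(\QQ/\ZZ)^2\to\ZZ$ which is invariant under the right action of $\Gamma_N$ on row vectors. Taking representatives $\alpha,\beta\in[0,1)$, put
$$
\Pi_\kappa=\prod_{\alpha,\beta}\bigl(x\,e(\alpha\tau+\beta);q\bigr)_\infty^{\kappa(\alpha,\beta)},\qquad
\Pi'_\kappa=\prod_{\alpha,\beta}\bigl(qx\,e(\alpha-\beta\tau);q\bigr)_\infty^{\kappa(\alpha,\beta)}.
$$
The invariance of $\kappa$ ensures that both lie in $\cM_N$. By \eqref{eq:Z}, the pair $(\Pi_\kappa,\Pi'_\kappa)$ is of modular type on $\CC'$.

\smallskip
\emph{Jacobi pairs.} These are the pairs $(J,J')\in\cM_N^2$ with an exact transformation law
$$
J/J'^*=\mu(\tau)\,e\bigl(p(\nu,\tau)/\tau\bigr),\qquad p\in\QQ[\nu,\tau],\quad\deg p\le2.
$$
Theta functions, the Weierstrass $\wp$-function and functions of $q$ alone give examples.

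\smallskip
\emph{Regular pairs.} A pair $(H_1,H_2)\in\cM_N^2$ is \emph{regular} if $H_1$ and $H_2$ extend meromorphically to all $(\nu,\tau)\in\CC^2$. It is \emph{regular at $\tau_0$} if $H_1$ continues across $\tau_0$ and $H_2$ across $\tau_0^*$.

\smallskip
\emph{Residual pairs at $\tau_0$.} Let $I\subset(0,\infty)$ be a compact interval with midpoint $\tau_0$, such that $I$ and $I^*=-1/I$ have length less than $1$. Let $w_{m,n}$ be complex numbers, indexed by the pairs of non-zero integers with $m/n\in I$, such that
\begin{equation}\label{eq:decay}
\sum|w_{m,n}|\,L^{|n|}<\infty\qquad\text{for every }L>0.
\end{equation}
Put $\lambda(z)=N^{-1}\bigl(1-e(z/N)\bigr)^{-1}$ and
\begin{equation}\label{eq:uv}
u_w=\sum w_{m,n}\,\frac{x^n}{n^2}\,\lambda\Bigl(\tau-\frac mn\Bigr),\qquad
v_w=\sum w_{m,n}\,\frac{x^m}{m^2}\,\lambda\Bigl(\tau+\frac nm\Bigr).
\end{equation}
These are Borel--Wolff--Denjoy series, of the kind used in \cite{MS}. The residual pair is $(\exp u_w,\exp v_w)$.

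\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $N\ge1$ and $F,G\in\cM_N$.
\begin{enumerate}
\item[(a)] The pair $(F,G)$ is of modular type on $\CC'$ if and only if it is the product of an Euler pair, a Jacobi pair and a regular pair. In that case
\begin{equation}\label{eq:main}
\frac F{G^*}=\mu(\tau)\,e\Bigl(\frac{p(\nu,\tau)}\tau\Bigr)\,\frac{H_1}{H_2^*}\,\prod_{\alpha,\beta}\Psi_0(\nu+\alpha\tau+\beta,\tau)^{\kappa(\alpha,\beta)}.
\end{equation}
\item[(b)] Let $\tau_0>0$ belong to $\Lambda_N$, which is no restriction if $N\le2$. The pair $(F,G)$ is of modular type at $\tau_0$ if and only if it is the product of an Euler pair, a Jacobi pair, a pair regular at $\tau_0$ and a residual pair at $\tau_0$. In that case \eqref{eq:main} holds with the additional factor $\exp(u_w-v_w^*)$.
\item[(c)] The equivalence in {\rm(b)} fails at every $\tau_0>0$ outside $\Lambda_N$.
\end{enumerate}
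In {\rm(a)} and {\rm(b)}, the exponent function $\kappa$ is determined by $F$.
\end{theorem}

Zhang's formula is the case of a single Euler factor, and we use it as an input. The new assertions are the necessity statements, the residual formulas and (c).

\subsection{Variants}\label{ss:variants}

The theorem covers every modular substitution. If $\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in SL_2(\ZZ)$ and $c>0$, put
$$
F_1(\nu,\tau)=F\Bigl(\nu,\frac{\tau-d}c\Bigr),\qquad G_1(\nu,\tau)=G\Bigl(\nu,\frac{\tau+a}c\Bigr).
$$
Then $F_1,G_1\in\cM_{Nc}$, and
$$
F(\nu,\tau)\Big/G\Bigl(\frac\nu{c\tau+d},\frac{a\tau+b}{c\tau+d}\Bigr)=(F_1/G_1^*)(\nu,c\tau+d).
$$
Fractional powers of $x$ are removed by a substitution $\nu\mapsto k\nu$. A negative $\tau_0$ is turned into a positive one by passing to $\overline{F(-\bar\nu,-\bar\tau)}$ and $\overline{G(\bar\nu,-\bar\tau)}$.

Suppose now that $N=1$. The group $\Gamma_1=SL_2(\ZZ)$ is transitive on the points of $(\QQ/\ZZ)^2$ of any given order. So an exponent function is an integer combination, with coefficients $\kappa_k$, of the indicator functions of the $k$-torsion subgroups. Multiplying out the factors gives
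\begin{equation}\label{eq:level1}
\Pi_\kappa=\prod_k(x^k;q)_\infty^{\kappa_k},\qquad \Pi'_\kappa=\prod_k(qx^k;q)_\infty^{\kappa_k}.
\end{equation}

\subsection{Two difference equations and the defect}\label{ss:defect}

Put $R_F(\nu,\tau)=F(\nu,\tau)/F(\nu+\tau,\tau)$. As functions of $\nu$, $F$ has period $1$ and $G^*$ has period $\tau$. Hence $\Psi=\mu F/G^*$ satisfies
\begin{equation}\label{eq:diff}
\frac{\Psi(\nu,\tau)}{\Psi(\nu+\tau,\tau)}=R_F(\nu,\tau),\qquad
\frac{\Psi(\nu-1,\tau)}{\Psi(\nu,\tau)}=R_G(\nu^*,\tau^*).
\end{equation}
In particular, if $(F,G)$ is of modular type at $\tau_0$, then $R_F$ continues across $\tau_0$.

A \emph{curve} is a closed irreducible analytic curve which is not \emph{vertical}, that is, not of the form $\tau={\rm const}$. We write $\ord_C$ for the order along $C$, and $C+m+n\tau$ for the image of $C$ under the translation $\nu\mapsto\nu+m+n\tau$, where $m,n\in\ZZ$. The group $SL_2(\ZZ)$ acts by
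$$
\gamma(\nu,\tau)=\Bigl(\frac\nu{c\tau+d},\frac{a\tau+b}{c\tau+d}\Bigr),\qquad\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix},
$$
and normalizes these translations. Let $S(\nu,\tau)=(\nu^*,\tau^*)$ and $T(\nu,\tau)=(\nu,\tau+1)$, so that $T^N$ and $S^{-1}T^NS$ generate $\Gamma_N$.

The next proposition is proved in \S\ref{ss:orders} and \S\ref{ss:Euler}.

\begin{proposition}\label{prop:defect}
Let $(F,G)\in\cM_N^2$ be of modular type at some $\tau_0>0$.
\begin{enumerate}
\item[(i)] For every curve $C\subset\CC\times\cH$, the limits $o_F^\pm(C)=\lim_{n\to\pm\infty}\ord_{C+n\tau}F$ exist in $\ZZ$. The same holds for $G$, and $o_F^\pm(C)=o_G^\pm(SC)$. The \emph{defect}
\begin{equation}\label{eq:defect}
\delta_F(C)=o_F^-(C)-o_F^+(C)=\sum_{n\in\ZZ}\ord_{C+n\tau}R_F
\end{equation}
is invariant under translations and under $\Gamma_N$.
\item[(ii)] If $R_F$ continues across a real point of $\Lambda_N$, then $\delta_F=\delta_{\Pi_\kappa}$ for some exponent function $\kappa$.
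\end{enumerate}
\end{proposition}

The defect of $\Pi_\kappa$ equals $\kappa(\alpha,\beta)$ on the rational line $\nu+\alpha\tau+\beta=0$, and vanishes on all other curves. The other three families have defect zero. This is clear for residual pairs. If $H$ continues across $\tau_0$, then (i) applied to $(H,1)$ gives $o_H^\pm=0$. For a Jacobi pair, \eqref{eq:diff} shows that $R_J$ and $R_{J'}$ are exponentials of affine functions of $(\nu,\tau)$. The uniqueness of $\kappa$ in Theorem \ref{thm:main} follows.

\section{Normalized functions, integer coefficients and self-dual formulas}\label{sec:appl}

\subsection{Functions normalized at $x=0$}

\begin{theorem}\label{thm:norm}
Let $F(x,q)$ be meromorphic on $\CC\times(\DD\setminus\{0\})$, with $F(0,q)=1$. There is $G\in\cM_1$ such that $(F,G)$ is of modular type on $\CC'$ if and only if $F$ has the form \eqref{eq:simple}, with $H$ meromorphic on $\CC\times\CC^*$. One can then take $G=F$ and $\mu=1$.
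\end{theorem}

\begin{proof}
Sufficiency and the last assertion follow from \eqref{eq:Z}.

Conversely, write $F=\Pi_\kappa JH_1$ as in Theorem \ref{thm:main}(a). The non-vertical zeros and poles of $F$ cannot accumulate at $x=0$ for fixed $q$, so $o_F^+=0$. Also $o^+_{\Pi_\kappa}=o^+_{H_1}=0$. The divisor of $J$ is translation invariant, so it must be vertical. For generic $\tau$, the function $\partial_\nu^2\log J$ is therefore entire and elliptic, hence constant. Since $J$ has period $1$ in $\nu$, we get $J=f(q)x^l$ with $l\in\ZZ$.

The function $x^lH_1=F/(f\,\Pi_\kappa)$ is meromorphic for $(x,\tau)$ in $\CC^*\times\CC$ and in $\CC\times\cH$. By Lemma \ref{lem:Levi} it is meromorphic for all $(x,\tau)\in\CC^2$. Its restriction to $x=0$ is $1/f$. So $f$ extends as well, and $H=fx^lH_1$ has the required property.
\end{proof}

\subsection{Series with integer coefficients}

For such series, neither the residual pairs nor the limit set play any role.

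\begin{theorem}\label{thm:int}
Let $F$ be a quotient of two series in $1+x\ZZ[[x,q]]$ which converge on $\CC\times\DD$. The following are equivalent.
\begin{enumerate}
\item[(i)] For some $N$, some $G\in\cM_N$ and some $\tau_0>0$, the pair $(F,G)$ is of modular type at $\tau_0$.
\item[(ii)] For some $N$ and some $G\in\cM_N$, the quotient $F/G^*$ extends meromorphically to $\CC\times\CC'$.
\item[(iii)] $F$ is a rational function of $(x,q)$ times a finite product of factors $(\zeta x^aq^b;q^a)_\infty^{\pm1}$, where $a\ge1$ and $b\ge0$ are integers and $\zeta$ is a root of unity.
\end{enumerate}
If {\rm(i)} holds with $N=1$, then $F$ has the form \eqref{eq:simple} with $H$ rational.
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{eq:orbit}
\bigl(e(a\beta)x^aq^b;q^a\bigr)_\infty=\prod_{l=0}^{a-1}\Bigl(x\,e\Bigl(\frac{b\tau+l}a+\beta\Bigr);q\Bigr)_\infty.
\end{equation}
With \eqref{eq:Z}, this shows that (iii) implies (ii). Clearly (ii) implies (i).

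Assume (i). We first prove that $R=R_F=\sum R_n(q)x^n$ is rational, by the determinant method of Borel and P\'olya. By \eqref{eq:diff} and Lemma \ref{lem:Levi}, $R$ is meromorphic for $(x,q)\in\CC\times B$, where $B=\DD\cup e(U)$ and $U$ is a small disc centred at $\tau_0$. Each $R_n\in\ZZ[[q]]$ converges in $\DD$ and is meromorphic on $B$. By the P\'olya--Carlson theorem \cite{Ca}, an integer power series converging in $\DD$ is rational unless the unit circle is its natural boundary. So $R_n\in\QQ(q)$.

The domain $B$ is star-shaped. We can therefore write $R=Q_1/Q_2$ with $Q_1,Q_2$ holomorphic on $\CC\times B$ and $Q_2(0,0)\ne0$. Let $\chi:\DD\to B$ be a Riemann map with $\chi(0)=0$. By Schwarz's lemma, $r=1/|\chi'(0)|<1$.

Let $\Delta_k(q)$ be the determinant whose $2k$ rows list the coefficients of $1,x,\dots,x^{2k-1}$ in $x^iQ_2$ and in $x^iQ_1$, for $0\le i<k$. Multiplication by $Q_2$ is triangular in this basis, so
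$$
\Delta_k=\pm Q_2(0,q)^{2k}D_k,\qquad D_k=\det(R_{i+j+1})_{0\le i,j<k}\in\ZZ[[q]].
$$
For $q\in\chi(r\overline\DD)$, the coefficient of $x^j$ in $x^iQ_1$ or $x^iQ_2$ is bounded by $M2^{i-j}$, for a constant $M$. Hence $|\Delta_k|\le(2k)!\,M^{2k}2^{-k^2}$ on that set. If $D_k\ne0$, Cauchy's inequality for the first non-zero Taylor coefficient of $\Delta_k(\chi(rt))$ gives
$$
|Q_2(0,0)|^{2k}\le(2k)!\,M^{2k}\,2^{-k^2}.
$$
So $D_k=0$ for all large $k$. By Kronecker's criterion, $R\in\QQ(x,q)$.

Now $R$ continues across every real point, so Proposition \ref{prop:defect}(ii) gives $\delta_F=\delta_{\Pi_\kappa}$. Since $F\in\cM_1$, the function $\kappa$ is invariant under $T$. By \eqref{eq:orbit}, $\Pi_\kappa$ is then a product of factors as in (iii). If $N=1$, it is given by \eqref{eq:level1}.

Factor the rational function $R/R_{\Pi_\kappa}$ into irreducible polynomials of $\CC(q)[x]$ with constant term $1$. By \eqref{eq:defect}, the exponents add up to zero on each orbit of the substitution $x\mapsto qx$. Hence $R/R_{\Pi_\kappa}=R_H$ for a rational $H$ with $H(0,q)=1$. The power series $F/(H\Pi_\kappa)$ in $x$ is invariant under $x\mapsto qx$, so it equals $1$.
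\end{proof}

As an example, consider for an integer $r\ge1$ the series
$$
F_r(x)=\sum_{n\ge0}\frac{q^{rn(n-1)/2}\,(-x)^n}{(1-q)\cdots(1-q^n)}.
$$
Here $F_1=(x;q)_\infty$, and $F_2$ is the Rogers--Ramanujan series. The equation $F_r(x)-F_r(qx)=-xF_r(q^rx)$ gives $(R(x)-1)R(qx)\cdots R(q^{r-1}x)=-x$. Comparing degrees at $x=\infty$ shows that $R$ can be rational only if $r=1$. So for $r\ge2$, every point of $\CC\times(0,\infty)$ is singular for $F_r/G^*$, whatever $G\in\cM_N$ may be.

\subsection{Self-dual formulas}

When $F=G$, certain quadratic units exclude the residual pairs.

\begin{theorem}\label{thm:self}
Let $N=1$ and $\tau_0>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every pair $(F,F)$ of modular type at $\tau_0$ is the product of an Euler pair, a Jacobi pair and a pair regular at $\tau_0$.
\item[(ii)] $K=\tau_0+1/\tau_0$ is an integer, and $K\ge3$.
\end{enumerate}
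\end{theorem}

\begin{proof}
Let $\rho$ be a rational number near $\tau_0$, with denominator $n_0$. Define the norm $\cN_F=\prod_{j=0}^{n_0-1}R_F(\nu+j\rho,\rho)$, which is multiplicative in $F$. It telescopes to $1$ if $F$ continues across $\rho$. For a member of a Jacobi pair, it is the exponential of an affine function of $\nu$. By \eqref{eq:uv}, the norms of $\exp u_w$ and $\exp v_w$ are
\begin{equation}\label{eq:norms}
\exp\Bigl(n_0\sum_{m/n=\rho}\frac{w_{m,n}}n\,x^n\Bigr)\quad\text{and}\quad
\exp\Bigl(n_0\sum_{n/m+\rho\in\ZZ}\frac{w_{m,n}}m\,x^m\Bigr).
\end{equation}

Assume (ii). Theorem \ref{thm:main}(b) gives
$$
F=\Pi_\kappa JH_1\exp u_w=\Pi'_\kappa J'H_2\exp v_w.
$$
By \eqref{eq:level1}, $\Pi_\kappa/\Pi'_\kappa$ is rational. Since $\tau_0^*=\tau_0-K$, the function $H_2$ continues across $\tau_0$. So the two exponents in \eqref{eq:norms} differ by an affine function of $\nu$. Being Laurent series in $x$ without constant term, they are equal. Thus
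$$
w_{m,n}=w_{n,Kn-m}\qquad\text{for $m/n$ near $\tau_0$}.
$$
The map $\rho\mapsto1/(K-\rho)$ fixes the irrational number $\tau_0$, with multiplier $\tau_0^2\ne1$. Iterating this map or its inverse shows that each $w_{m,n}$ with $m/n$ near $\tau_0$ is repeated infinitely often. By \eqref{eq:decay} it vanishes. The residual pair is therefore regular at $\tau_0$, and (i) follows.

Assume that (ii) fails. If $K=2$, then $\tau_0=1$. Take $w_{1,1}=1$, all other $w_{m,n}=0$, and
$$
F=\exp u_w=\exp v_w=\exp\frac x{1-q}.
$$
If $K\notin\ZZ$, take $I$ so small that $I+\ZZ$ and $I^*+\ZZ$ are disjoint. Put $w_{m,n}=1/|n|!$ and $F=\exp(u_w+v_w)$. Then $(F,F)$ is a residual pair times $(\exp v_w,\exp u_w)$, which is regular at $\tau_0$.

In both cases $(F,F)$ is of modular type at $\tau_0$, and $\kappa=0$. If (i) held, $\cN_F$ would be the exponential of an affine function of $\nu$ for every rational $\rho$ near $\tau_0$. This contradicts \eqref{eq:norms}.
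\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preparatory lemmas}

The first two lemmas are classical. They go back to Hartogs and Levi, and to Tsuji. For Stein manifolds and Cousin problems we refer to \cite{Ho}, and for polar sets (sets of capacity zero) to \cite{Ts}.

\begin{lemma}\label{lem:Levi}
Let $\Delta$ and $U$ be discs, and let $U_0\subset U$ be open and non-empty. Every meromorphic function on $(\Delta\times U)\cup(\CC\times U_0)$ extends meromorphically to $\CC\times U$.
\end{lemma}

\begin{proof}
After shrinking $U_0$ and changing coordinates, we may assume that $\Delta$, $U$ and $U_0$ are discs centred at $0$. We then have a complete Reinhardt domain whose logarithmically convex hull, and hence whose envelope of holomorphy, is $\CC\times U$. Every meromorphic function on a domain of $\CC^2$ extends to its envelope of holomorphy \cite{KS}.
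\end{proof}

\begin{lemma}\label{lem:polar}
Let $W\subset\CC$ be a domain and $C\subset\CC\times W$ a curve. The set $O$ of those $\tau\in W$ for which the fibre $C_\tau$ is empty is polar.
\end{lemma}

\begin{proof}
Each point of $W$ lies in a disc $V$ such that $\{\nu_1\}\times V$ avoids $C$, for some $\nu_1$. The complement of $C$ in $\CC\times V$ is a domain of holomorphy. By Hartogs' theorem, $-\log{\rm dist}(\nu_1,C_\tau)$ is therefore subharmonic or identically $-\infty$ on $V$. So either $O\cap V$ is polar or $V\subset O$. As $W$ is connected and $C\ne\emptyset$, the first alternative holds everywhere.
\end{proof}

We shall use this together with the fact that \emph{a non-empty relatively open subset of $\Lambda_N$ is not polar}. To see this, take two hyperbolic elements of $\Gamma_N$ with distinct attracting fixed points in the subset. High powers of them generate a Cantor set of positive Hausdorff dimension inside it.

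\begin{lemma}\label{lem:Bol}
Let $\phi$ be holomorphic on a disc $V$ centred at a point of $\Lambda_N$. Suppose that, for every hyperbolic fixed point $\xi\in V$ of $\Gamma_N$, there are a hyperbolic $\gamma=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\Gamma_N$ fixing $\xi$ and integers $m,n$ such that, near $\xi$,
\begin{equation}\label{eq:Bol}
(c\tau+d)\,\phi(\gamma\tau)=\phi(\tau)+m+n\tau.
\end{equation}
Then $\phi(\tau)=\alpha\tau+\beta$ with $\alpha,\beta\in\QQ$.
\end{lemma}

\begin{proof}
Differentiating twice gives Bol's identity $(c\tau+d)^{-3}\phi''(\gamma\tau)=\phi''(\tau)$. Since $\gamma\xi=\xi$ and $|c\xi+d|\ne1$, we get $\phi''(\xi)=0$. The points $\xi$ accumulate at the centre of $V$, so $\phi=\alpha\tau+\beta$. Now \eqref{eq:Bol} reads $(\alpha,\beta)(\gamma-1)=(n,m)$, and $\gamma-1$ is invertible over $\QQ$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $\phi$ be holomorphic for $|\tau-\tau_1|<r$, with $\tau_1$ real, and suppose that $|\phi(\tau)|\le\epsilon/|\Im\tau|$. Then $|\phi(\tau)|\le6\epsilon/r$ for $|\tau-\tau_1|\le r/4$.
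\end{lemma}

\begin{proof}
On the circle $|\tau-\tau_1|=r/2$, the polynomial $(\tau-\tau_1)^2-r^2/4$ has modulus $r|\Im\tau|$. Apply the maximum principle to its product with $\phi$.
\end{proof}

\subsection{Orders along translates of a curve}\label{ss:orders}

\begin{proof}[Proof of Proposition \ref{prop:defect}{\rm(i)}]
By Lemma \ref{lem:Levi}, $\Psi$ is meromorphic on $\CC\times W$, where $W=\cH\cup U$ and $U$ is a disc centred at $\tau_0$ with $U\cap\RR\subset(0,\infty)$. Put
$$
f(n)=\ord_{C+n\tau}F,\qquad g(m)=\ord_{C+m}G^*=\ord_{SC-m\tau}G.
$$
Then $\ord_{C+m+n\tau}\Psi=f(n)-g(m)$. We claim that $f$ and $g$ are eventually constant in both directions, with $f(\pm\infty)=g(\mp\infty)$. This is clear if $f(n)=g(m)$ for all $m,n$.

Otherwise a translate of $C$ lies in the divisor of $\Psi$. So $C$ is contained in a curve $\tilde C\subset\CC\times W$, and the orders of $\Psi$ along corresponding translates of $C$ and $\tilde C$ agree. By Lemma \ref{lem:polar}, $\tilde C$ contains a point $(\nu_1,\tau_1)$ with $\tau_1>0$ irrational. The non-vertical part of the divisor of $\Psi$ meets the line $\tau=\tau_1$ in a closed discrete set, and the points $\nu_1+m+n\tau_1$ are pairwise distinct. Hence $f(n)=g(m)$ for all but finitely many $(m,n)$ in the band $|m+n\tau_1|\le1+\tau_1$.

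For large $|n|$, choose $m$ with $|m+n\tau_1|\le1$; then $f(n)=g(m)=f(n+1)$. For large $|m|$, the band contains a point $(m,n)$ with $|n|$ large and $mn<0$. This proves the claim, and hence $o_F^\pm(C)=o_G^\pm(SC)$.

The sum in \eqref{eq:defect} telescopes. Both $o_F^\pm$ and $o_G^\pm$ are invariant under translations and under $T^N$. So $o_F^\pm$ is also invariant under $S^{-1}T^NS$, and therefore under $\Gamma_N$.
\end{proof}

\subsection{The Euler part}\label{ss:Euler}

\begin{proof}[Proof of Proposition \ref{prop:defect}{\rm(ii)}]
Let $R_F$ be meromorphic on $\CC\times W$, where $W=\cH\cup U$ and $U$ is now a disc centred at a point of $\Lambda_N$. Let $Z$ be the union of the curves of its divisor. This set is invariant under $\nu\mapsto\nu+1$. By \eqref{eq:defect}, every curve with non-zero defect has a translate in $Z$.

Let $\delta_F(C)\ne0$. Then $C$ lies in a curve $\tilde C\subset\CC\times W$. By Lemma \ref{lem:polar} and the fact following it, $\tilde C$ has uncountably many points above $\Lambda_N\cap U$. Only countably many points of $\tilde C$ are singular or ramified over $W$. So $\tilde C$ contains the graph of a function $\phi$, holomorphic on a disc $V\subset U$ centred at a point of $\Lambda_N$. The part of this graph above $\cH$ lies in a curve $C'\subset\CC\times\cH$ contained in $\tilde C$. By \eqref{eq:defect}, $\delta_F(C')=\delta_F(C)\ne0$.

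Let $\xi\in V$ be fixed by a hyperbolic $\gamma\in\Gamma_N$. Replacing $\gamma$ by its inverse if necessary, we may assume that the real number $\epsilon=c\xi+d$ satisfies $|\epsilon|>1$. Let $\mathfrak g$ be the germ of the graph of $\phi$ at $(\phi(\xi),\xi)$. For $j\ge0$, the germ $\gamma^j\mathfrak g$ is based at $(\epsilon^{-j}\phi(\xi),\xi)$, and its part above $\cH$ lies in $\gamma^jC'$.

Since $\delta_F(\gamma^jC')\ne0$, some translate $\mathfrak g_j=\gamma^j\mathfrak g+m_j+n_j\tau$ is contained in $Z$. We choose $m_j$ so that $0\le\Re\nu\le1$ at its base point. As $\xi$ is real, we also have $|\Im\nu|\le|\phi(\xi)|$ at that point. A bounded part of the line $\tau=\xi$ contains finitely many points of $Z$, and $Z$ has finitely many branches at each of them. Hence $\mathfrak g_i=\mathfrak g_j$ for some $i<j$.

It follows that $\gamma^{j-i}(\mathfrak g+m+n\tau)=\mathfrak g$ for some integers $m,n$. This is \eqref{eq:Bol} for $\gamma^{j-i}$. By Lemma \ref{lem:Bol}, $\tilde C$ is a rational line, and so is $C$.

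Every rational line in $Z$ has an integer translate meeting the compact set $[0,1]\times\{\xi_0\}$, where $\xi_0$ is the centre of $U$. So, up to translation, only finitely many lines have non-zero defect. Define $\kappa(\alpha,\beta)$ as the defect of the line $\nu+\alpha\tau+\beta=0$. The preimage of this line under $\gamma$ is the line attached to $(\alpha,\beta)\gamma$. By (i), $\kappa$ is therefore an exponent function.
\end{proof}

\subsection{Removal of the remaining curves}\label{ss:remove}

From here to \S\ref{ss:end} we prove necessity in (a) and (b) together. In case (a), put $W=\CC'$. In case (b), put $W=\cH\cup U$, where $U$ is a small disc centred at $\tau_0$. In both cases $\Psi$ is meromorphic on $\CC\times W$, and $W\cap\RR$ is an interval of positive numbers which meets $\Lambda_N$.

By Proposition \ref{prop:defect}, after dividing by an Euler pair we may assume that
$$
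\delta_F=\delta_G=0.
$$
The domains $W_1=W+N\ZZ$ and $W_2=(-1/W)+N\ZZ$ are simply connected, and equal $\CC$ in case (a). By \eqref{eq:diff} and periodicity, $R_F$ and $R_G$ are meromorphic functions of $(x,\tau)$ on $\CC^*\times W_1$ and $\CC^*\times W_2$ respectively. By \eqref{eq:diff} again, they have no vertical zeros or poles. The manifolds $\CC^*\times W_i$ are Stein and have $H^2(\CC^*\times W_i,\ZZ)=0$, so every divisor on them is principal.

\begin{lemma}\label{lem:H}
There is a non-zero meromorphic function $H_1$ on $\CC^*\times W_1$, whose divisor is $T^N$-invariant and has no vertical component, such that $R_F/R_{H_1}$ is holomorphic and zero-free. There is a similar function $H_2$ for $G$ on $\CC^*\times W_2$.
\end{lemma}

\begin{proof}
Let $\sigma(x,\tau)=(qx,\tau)$. By Lemma \ref{lem:polar}, every curve $C\subset\CC^*\times W_1$ has points above $\cH$. So the sequence $\ord_{\sigma^nC}R_F$ has finite support, and its sum is zero. Put
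$$
h(C)=\sum_{n\ge0}\ord_{\sigma^nC}R_F=-\sum_{n<0}\ord_{\sigma^nC}R_F.
$$
Then $h(C)-h(\sigma C)=\ord_CR_F$. It suffices to show that $\sum h(C)\,C$ is locally finite, since any function with this divisor will then do.

Let $B$ be a relatively compact subdomain of $W_1$ which meets $\RR$, and let $X=\{L^{-1}<|x|<L\}\times B$. Such sets exhaust $\CC^*\times W_1$. Suppose that $h(C)\ne0$. There are $a\ge0>b$ such that $\sigma^aC$ and $\sigma^bC$ lie in the divisor of $R_F$. We claim that if both avoid $X$, then so does $C$.

Let $g$ be a holomorphic function with divisor $C$. Then $1/g$ is holomorphic on $\sigma^{-a}X$ and on $\sigma^{-b}X$. On each of these it has a Laurent expansion in $x$, with coefficients holomorphic on $B$. The two sets have the same fibres above real $\tau$. So the two expansions agree for real $\tau$, and hence for all $\tau\in B$.

For each $\tau\in B$, this Laurent series converges on the smallest annulus containing both fibres, and its product with $g$ equals $1$ there. Since $a\ge0>b$, this annulus contains $L^{-1}<|x|<L$. The claim follows.

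Thus every curve with $h\ne0$ which meets $X$ is in the $\sigma$-orbit of one of the finitely many curves of the divisor of $R_F$ which meet $X$. Each orbit contains only finitely many curves with $h\ne0$. This proves local finiteness.
\end{proof}

\subsection{Comparison at rational points}\label{ss:rational}

By Lemma \ref{lem:H} we can write
\begin{equation}\label{eq:units}
\begin{aligned}
R_F/R_{H_1}&=(-x)^{s_1}\,e(\phi_1(\tau))\,\exp\sum_{n\ne0}A_n(\tau)x^n,\\
R_G/R_{H_2}&=(-x)^{s_2}\,e(\phi_2(\tau))\,\exp\sum_{m\ne0}B_m(\tau)x^m.
\end{aligned}
\end{equation}
Here $s_i\in\ZZ$, $\phi_i$ is holomorphic on $W_i$, and the series are holomorphic on $\CC^*\times W_1$ and $\CC^*\times W_2$.

The $H_i$ need not be periodic in $\tau$. We only know that
\begin{equation}\label{eq:auto}
H_i(x,\tau+N)=x^{l_i}\exp\bigl(g_i(x,\tau)\bigr)\,H_i(x,\tau),
\end{equation}
with $l_i\in\ZZ$ and $g_i$ holomorphic. So $\tau\mapsto\tau+N$ multiplies $R_{H_i}$ by $q^{-l_i}\exp(g_i(x,\tau)-g_i(qx,\tau))$. Comparing the constant terms of the logarithms in \eqref{eq:units}, we get
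\begin{equation}\label{eq:phiT}
\phi_i(\tau+N)-\phi_i(\tau)\in l_i\tau+\ZZ.
\end{equation}

Let $\tau=m/n\in W$, with $m,n$ coprime and positive. Dividing $\Psi$ by a power of $\tau-m/n$, we may restrict \eqref{eq:diff} to this value of $\tau$. Since $n\tau=m$, the two equations give
$$
\prod_{j=0}^{n-1}R_F(\nu+j\tau,\tau)=\frac{\Psi(\nu,\tau)}{\Psi(\nu+m,\tau)}=\prod_{j=1}^mR_G(\nu^*-j\tau^*,\tau^*).
$$
The contributions of $H_1$ and $H_2$ telescope to $1$. With $y=x^n=(x^*)^m$, we obtain
$$
(-y)^{s_1}e\bigl(n\phi_1(\tau)\bigr)\exp\sum_{k\ne0}nA_{nk}(\tau)y^k
=(-y)^{s_2}e\bigl(m\phi_2(\tau^*)\bigr)\exp\sum_{k\ne0}mB_{mk}(\tau^*)y^k.
$$
This identity has three consequences. First, $s_1=s_2$; we call this integer $s$. Second,
\begin{equation}\label{eq:w}
w_{m,n}:=nA_n(m/n)=mB_m(-n/m)
\end{equation}
for all non-zero integers $m,n$ with $m/n\in W$, coprime or not. Third, the function $\rho(\tau)=\phi_1(\tau)-\tau\phi_2(\tau^*)$ satisfies $n\rho(m/n)\in\ZZ$ at every rational $m/n\in W$.

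If $m'n-mn'=1$, the difference quotient of $\rho$ between $m/n$ and $m'/n'$ is $nn'\bigl(\rho(m'/n')-\rho(m/n)\bigr)$, an integer. Letting $n'\to\infty$ shows that $\rho'$ is an integer at every rational point of $W$. So $\rho'$ is a constant integer. Using two coprime denominators, we see that $\rho\in\ZZ+\ZZ\tau$. After adding integers to $\phi_1$ and $\phi_2$, we may assume that
\begin{equation}\label{eq:phiS}
\phi_1(\tau)=\tau\,\phi_2(\tau^*).
\end{equation}

By \eqref{eq:phiT} and \eqref{eq:phiS}, the graph of $\phi_1$ over $\cH$ is invariant, up to translations, under $T^N$ and $S^{-1}T^NS$. So $\phi_1$ satisfies \eqref{eq:Bol} on $\cH$ for every $\gamma\in\Gamma_N$. By continuation, this holds near every fixed point of $\gamma$ in $W$. Lemma \ref{lem:Bol} gives $\phi_1=\alpha\tau+\beta$ with $\alpha,\beta\in\QQ$. Then $\phi_2=\alpha-\beta\tau$, and \eqref{eq:phiT} forces $l_1=l_2=0$.

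The quotient $\CC^*\times(W_i/N\ZZ)$ is Stein, so its first cohomology with coefficients in holomorphic functions vanishes. Hence $g_i(x,\tau)=\tilde g_i(x,\tau+N)-\tilde g_i(x,\tau)$ for some holomorphic $\tilde g_i$. We replace $H_i$ by $H_i\exp(-\tilde g_i)$. This does not change $s$ or $\phi_i$, and the proof of \eqref{eq:w} applies to the new choice. From now on $H_1$, $H_2$, $A_n$ and $B_m$ have period $N$ in $\tau$.

\subsection{The zero-free part}\label{ss:zerofree}

The series
$$
u=\sum_{n\ne0}\frac{A_n(\tau)}{1-q^n}\,x^n,\qquad v=\sum_{m\ne0}\frac{B_m(\tau)}{1-q^m}\,x^m
$$
are holomorphic on $\CC^*\times\cH$ and have period $N$ in $\tau$. Cauchy's inequalities show that $\sum|A_n|L^{|n|}$ and $\sum|B_m|L^{|m|}$ converge locally uniformly on $W_1$ and $W_2$, for every $L$. For bounded $\tau$, both $|1-q^n|^{-1}$ and $|\lambda(\tau+t)|$ are $O(1/|\Im\tau|)$, uniformly in $n\ne0$ and $t\in\RR$.

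\smallskip
\emph{Case} (a). By \eqref{eq:w} and the periodicity of $B_m$, we have $w_{m,n}=w_{m,n+jNm}$ for all $j\ge0$. Since $|n|\sup_\RR|A_n|\to0$ as $|n|\to\infty$, all $w_{m,n}$ vanish. By periodicity, $A_n$ vanishes at every zero of $1-q^n$, and likewise for $B_m$. So the coefficients of $u$ and $v$ are entire. By Lemma \ref{lem:max}, both series converge locally uniformly on $\CC^*\times\CC$. Thus $(\exp u,\exp v)$ is a regular pair.

\smallskip
\emph{Case} (b). Choose $I$ as in \S\ref{ss:families}, so small that the disc $V$ with diameter $I$ is relatively compact in $U$. The numbers \eqref{eq:w} with $m/n\in I$ satisfy \eqref{eq:decay}. The function $\lambda$ has residue $-1/(2\pi i)$ at $0$. Hence the coefficients of $x^n$ in $u$ and in $u_w$ have the same residue $-w_{m,n}/(2\pi in^2)$ at each $m/n\in V$, and no other poles in $V$.

Applying Lemma \ref{lem:max} to each coefficient shows that $u-u_w$ is holomorphic near $\CC^*\times\{\tau_0\}$. By the second expression in \eqref{eq:w}, the same is true of $v-v_w$ near $\CC^*\times\{\tau_0^*\}$. So $(\exp u,\exp v)$ is a residual pair times a pair regular at $\tau_0$.

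\begin{lemma}\label{lem:res}
Every residual pair at $\tau_0$ is of modular type at $\tau_0$.
\end{lemma}

\begin{proof}
We have $u_w-v_w^*=\sum w_{m,n}t_{m,n}$, where
$$
t_{m,n}=\frac{x^n}{n^2}\,\lambda\Bigl(\tau-\frac mn\Bigr)-\frac{(x^*)^m}{m^2}\,\lambda\Bigl(\frac nm-\frac1\tau\Bigr).
$$
In the disc with diameter $I$, the only possible pole of $t_{m,n}$ is $\tau=m/n$. At this point $(x^*)^m=x^n$, and both terms have residue $-x^n/(2\pi in^2)$. So $t_{m,n}$ is holomorphic. For bounded $\nu$ it is $O(L^{|n|}/|\Im\tau|)$, for some $L$. By Lemma \ref{lem:max} and \eqref{eq:decay}, the sum converges locally uniformly near $\CC\times\{\tau_0\}$.
\end{proof}

\subsection{End of the proof}\label{ss:end}

Sufficiency in (a) and (b), and formula \eqref{eq:main}, follow from \eqref{eq:Z}, the definitions and Lemma \ref{lem:res}. The uniqueness of $\kappa$ was shown in \S\ref{ss:defect}.

To finish the proof of necessity, put $J=F/(H_1\exp u)$ and $J'=G/(H_2\exp v)$. By \S\ref{ss:zerofree}, the pair $(J,J')\in\cM_N^2$ is of modular type at some positive point. By \eqref{eq:units},
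$$
R_J=(-x)^se(\phi_1),\qquad R_{J'}=(-x)^se(\phi_2).
$$
Let
$$
p(\nu,\tau)=-\frac s2\,\nu(\nu+1-\tau)-(\alpha\tau+\beta)\,\nu.
$$
Using \eqref{eq:phiS}, one checks that $e(p/\tau)$ satisfies the two equations \eqref{eq:diff} attached to $(J,J')$. So $\mu\,e(-p/\tau)\,J/J'^*$ has the periods $1$ and $\tau$ in $\nu$, and it continues across a positive point. For real irrational $\tau$, these periods generate a dense subgroup of $\RR$, so the function is constant in $\nu$. By analytic continuation it is constant in $\nu$ for all $\tau$. Hence $(J,J')$ is a Jacobi pair. This proves (a) and (b).

It remains to prove (c). Let $\tau_0>0$ lie outside $\Lambda_N$, so that $N\ge3$. The free group $\Gamma_N$ acts freely and properly discontinuously on the domain $\Omega=\CC\setminus\Lambda_N$. The quotient is a non-compact Riemann surface, since it has a cusp at $\infty$. The automorphy factors $c\tau+d$ do not vanish on $\Omega$, because $-d/c\in\Lambda_N$ when $c\ne0$. Holomorphic line bundles on a non-compact Riemann surface are trivial \cite[\S30]{Fo}. So there is a zero-free holomorphic function $\phi$ on $\Omega$ with
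$$
(c\tau+d)\,\phi(\gamma\tau)=\phi(\tau)\qquad\text{for all }\gamma\in\Gamma_N.
$$
Both $\phi$ and $\psi(\tau)=-\tau\phi(-1/\tau)$ have period $N$. If $\phi$ were affine, these two periodicities would force $\phi=0$. Put
$$
F=\bigl(x\,e(\phi(\tau));q\bigr)_\infty,\qquad G=\bigl(qx\,e(\psi(\tau));q\bigr)_\infty.
$$
Then $F,G\in\cM_N$. By \eqref{eq:Z}, $F/G^*=\Psi_0(\nu+\phi(\tau),\tau)$, which continues across $\tau_0$. But $\delta_F=1$ on the curve $\nu=-\phi(\tau)$, which is not a line. By \S\ref{ss:defect}, $(F,G)$ is not a product of pairs from the four families. \qed

\end{document}
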